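\documentclass[12pt]{iopart}
\usepackage{amssymb}

\begin{document}

\title{The sharp uncertainty relation for angular momentum, angle and edge probability density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uncertainty relation for angular momentum and angle involves three quantities: the two uncertainties and the probability density $P(\pi)$ at the edge of the angle interval. Its equality cases, the intelligent states, cover only a curve in the space of these quantities. We determine the whole attainable region, for pure and mixed states, together with the states on its boundary. In terms of the variances the region is convex. For each angle uncertainty and each $P(\pi)>0$ there is one optimal state, up to reflection and integer shifts of the angular momentum. Beyond a threshold, which we find exactly, this state loses its reflection symmetry. The asymmetric states have arbitrarily large uncertainty products at every fixed angle uncertainty, and they miss the equality in the uncertainty relation by an exponentially small amount, whose rate we calculate. States with zero mean angle miss it by a finite amount.
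\end{abstract}

\maketitle

\section{Introduction}
For linear position and momentum the inequality $\Delta x\Delta p_x\ge\hbar/2$ is complete: every pair of uncertainties which it allows occurs in some state. For an angle $\phi\in[-\pi,\pi)$ and the angular momentum $L_z=\hbar m$ the corresponding inequality is \cite{judge,barnettpegg}
\begin{equation}\label{eq:bp}
\Delta m\,\Delta\phi\ge\frac12\bigl|1-2\pi P(\pi)\bigr|,
\end{equation}
where $P$ is the angle probability density. This relation has been tested with light beams \cite{frankearnold}. Equality holds for the intelligent states
\begin{equation}\label{eq:intelligent}
\psi(\phi)\propto\exp(-\lambda\phi^2/2),\qquad\lambda\in\mathbb{R}.
\end{equation}
G\"otte, Zambrini, Franke-Arnold and Barnett \cite{goette05} analysed the case $\lambda<0$ (see also \cite{galindo}). They showed that the uncertainty product of an intelligent state grows without bound as $\Delta\phi\to\pi$. A given $P(\pi)$, however, fixes $\lambda$ and hence $\Delta\phi$. For any other angle uncertainty the bound (\ref{eq:bp}) is not attained.

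Sharp results are known when $P(\pi)$ is left free. The constrained minimum uncertainty product (CMUP) states minimize $\Delta m$ for a given $\Delta\phi$. They were found by Pegg \textit{et al} \cite{pegg05} for small $\Delta\phi$ and by G\"otte \textit{et al} \cite{goette06} for large $\Delta\phi$. Optimal relations for rotation-invariant measures of angular spread are given in \cite{bouten,hradil,busch}. We take from these works the idea of expressing a sharp bound through ground states. The related problem of minimizing the Fisher information on a restricted support at fixed variance has been treated in \cite{uhrmann,bercher}.

In this paper we find the minimum of $\Delta m$ when both $\Delta\phi$ and $P(\pi)$ are prescribed. This is the strongest possible relation between the three quantities in (\ref{eq:bp}). The intelligent states and the CMUP states appear as two curves on one surface of optimal states. On both curves the mean angle vanishes, but it does not vanish on the whole surface. The main part of the work is to determine exactly where the reflection symmetry is broken.

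Section \ref{sec:ur} states the relation, and sections \ref{sec:sb} and \ref{sec:opt} prove it. Section \ref{sec:lim} derives its behaviour in two limiting cases.

\section{The uncertainty relation}\label{sec:ur}
We use the continuous angle representation and admit every pure or mixed state with finite $\Delta m$. Wavefunctions are then periodic and have a square integrable first derivative, with a cusp allowed at $\pm\pi$. We write
\[
V=(\Delta\phi)^2=\langle\phi^2\rangle-\langle\phi\rangle^2\in(0,\pi^2),\qquad p=P(\pi).
\]
Integrals without limits run over $-\pi<\phi<\pi$.

\subsection{Reduction to real wavefunctions}
Write the density operator as $\sum_j|\psi_j\rangle\langle\psi_j|$ and collect the $\psi_j(\phi)$ into a vector $\Psi(\phi)$. Its length is $u=\sqrt P$. With $\bar m=\langle m\rangle$ we have the familiar Fisher information bound \cite{stam}
\begin{equation}\label{eq:stam}
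(\Delta m)^2=\int\bigl\|(\rme^{-\rmi\bar m\phi}\Psi)'\bigr\|^2\rmd\phi\ge\int u'^2\,\rmd\phi .
\end{equation}
If $u>0$ on $[-\pi,\pi]$, put $\rme^{-\rmi\bar m\phi}\Psi=u\Theta$. The first integrand is then $u'^2+u^2\|\Theta'\|^2$. Equality therefore requires the pure state $\rme^{\rmi\bar m\phi}u$, and periodicity makes $\bar m$ an integer.

Conversely, the states $u\,\rme^{\rmi c\sin\phi}$ with real $c$ have the same density and realise every larger value of $\Delta m$. The attainable region is thus determined by
\begin{equation}\label{eq:F}
\fl F(V,p)=\min\Bigl\{\int u'^2\rmd\phi:\ \int u^2\rmd\phi=1,\ (\Delta\phi)^2=V,\ u(\pm\pi)=\sqrt p\Bigr\}.
\end{equation}
The minimum exists, because a minimizing sequence is bounded in the Sobolev space $H^1$ and has a subsequence converging weakly and uniformly. Moreover $u^2\le1/(2\pi)+2\|u'\|$, and a bound on the density keeps the variance away from $0$ and $\pi^2$. Hence
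\begin{equation}\label{eq:blowup}
F(V,p)\to\infty\qquad\mbox{as }V\to0\mbox{ or }V\to\pi^2 .
\end{equation}

\subsection{Linear relations}
Let $E_D(\mu)$ be the lowest eigenvalue of $-\rmd^2/\rmd\phi^2+\mu\phi^2$ with zero boundary values at $\pm\pi$, and let
\[
\Omega=\{(\mu,E)\in\mathbb{R}^2:E<E_D(\mu)\}.
\]
For $\mu>0$ we have $E_D(\mu)>\sqrt\mu$. Symmetric decreasing rearrangement shows that moving the centre of the potential cannot then lower the eigenvalue. For $(\mu,E)\in\Omega$ the problem
\begin{equation}\label{eq:ub}
-u_b''+\mu(\phi-b)^2u_b=Eu_b,\qquad u_b(\pm\pi)=1,
\end{equation}
therefore has a unique solution, which is positive. Here $b$ is arbitrary if $\mu>0$, and $b=0$ if $\mu\le0$. We denote the size of the cusp of $u_b$ by
\[
\Gamma(b)=u_b'(\pi)-u_b'(-\pi).
\]
For real $v$ with $v(\pi)=v(-\pi)$, integration by parts gives
\begin{equation}\label{eq:ground}
\fl\int\bigl\{v'^2+[\mu(\phi-b)^2-E]v^2\bigr\}\rmd\phi=\Gamma(b)v(\pi)^2+\int u_b^2\,[(v/u_b)']^2\rmd\phi .
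\end{equation}
So $\Gamma(b)$ is the minimum of the left hand side subject to $v(\pm\pi)=1$. For $\mu>0$ it is a smooth even function of $b$ which tends to infinity with $|b|$, and
\begin{equation}\label{eq:dGamma}
\Gamma'(b)=-2\mu\int(\phi-b)u_b^2\,\rmd\phi .
\end{equation}
Its stationary points are the centres $b$ that coincide with the mean angle of $u_b$.

\subsection{The sharp relation}\label{sec:result}
For $\mu>0$ we use the scaled variables
\[
x=\mu^{1/4}(\phi-b),\qquad\epsilon=E/\sqrt\mu,\qquad X=\pi\mu^{1/4},
\]
in which (\ref{eq:ub}) reads $y''=(x^2-\epsilon)y$. In terms of Kummer's function $M$, the even and odd solutions are
\begin{equation}\label{eq:kummer}
\fl y_0=\rme^{-x^2/2}M\Bigl(\frac{1-\epsilon}4,\frac12,x^2\Bigr),\qquad
y_1=x\,\rme^{-x^2/2}M\Bigl(\frac{3-\epsilon}4,\frac32,x^2\Bigr).
\end{equation}
Their Wronskian is $1$. Put $\kappa=y_0'/y_0$ and $\eta=y_1'/y_1$. We shall show that for $|\epsilon|<1$ the equation
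\begin{equation}\label{eq:threshold}
\kappa\,(x^2-\epsilon-\kappa\eta)=x
\end{equation}
has exactly one positive root $x_c(\epsilon)$. This defines the region
\begin{equation}\label{eq:broken}
\Omega_{\rm br}=\bigl\{(\mu,E):\ \mu>E^2,\ \pi\mu^{1/4}>x_c(E/\sqrt\mu)\bigr\}\subset\Omega .
\end{equation}
We shall also show that in $\Omega_{\rm br}$ the function $\Gamma'$ has exactly one positive zero, which we call $a$. In the rest of $\Omega$ we set $a=0$. Finally, let $\Gamma_*(\mu,E)=\Gamma(a)$ and $\psi_{\mu,E}=u_a/\|u_a\|$.

Our main result consists of the following four statements.
\begin{enumerate}
\item For every $(\mu,E)\in\Omega$ and every state,
\begin{equation}\label{eq:linear}
(\Delta m)^2+\mu(\Delta\phi)^2\ge E+\Gamma_*(\mu,E)\,P(\pi).
\end{equation}
Equality holds precisely for the pure states $\rme^{\rmi l\phi}\psi_{\mu,E}(\pm\phi)$ with integer $l$. Their mean angle is $\pm a$, which is nonzero precisely in $\Omega_{\rm br}$.
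\item The map from $(\mu,E)$ to the values $(V,p)$ of $\psi_{\mu,E}$ is a bijection from $\Omega$ onto $(0,\pi^2)\times(0,\infty)$.
\item For $0<V<\pi^2$ and $p>0$, a state with prescribed $V$, $p$ and $\Delta m$ exists if and only if
\begin{equation}\label{eq:sharp}
(\Delta m)^2\ge F(V,p)=\max_{(\mu,E)\in\Omega}\bigl[E-\mu V+\Gamma_*(\mu,E)\,p\bigr].
\end{equation}
The function $F$ is strictly convex and continuously differentiable.
\item Let $V_I(p)$ be the variance of the intelligent state with edge density $p$. Then (\ref{eq:sharp}) is strictly stronger than (\ref{eq:bp}) whenever $V\ne V_I(p)$. For the optimal state, $\mu-E^2$ has the sign of $V_I(p)-V$. In particular, $\psi_{\mu,E}$ is even whenever $V\ge V_I(p)$.
\end{enumerate}
The remaining case $p=0$ is treated in section \ref{sec:pzero}.

\section{Symmetry breaking}\label{sec:sb}
In this section $\mu>0$, and we find all stationary points of $\Gamma$. The argument depends on whether $|\epsilon|\ge1$ or $|\epsilon|<1$. The dividing values $\epsilon=\pm1$ belong to the two kinds of intelligent state.

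\subsection{The range $|\epsilon|\ge1$}\label{sec:outer}
Let $y>0$ solve $y''=(x^2-\epsilon)y$ on $[x_L,x_R]$, with $y(x_L)=y(x_R)$ and $\int_{x_L}^{x_R}xy^2\rmd x=0$. We claim that $x_L=-x_R$ if $|\epsilon|\ge1$.

Clearly $x_L<0<x_R$. If $y'(0)=0$, then $y$ is even and the claim follows. Otherwise we may reflect so that $y'(0)>0$. For $x\ge0$ put $y_\pm(x)=y(\pm x)$ and $q_\pm=y_\pm'/y_\pm$. Both $q_\pm$ solve $q'=x^2-\epsilon-q^2$. Hence $q_+>q_-$, and so $y_+>y_-$, at all $x>0$ where both are defined.

On each branch introduce the variable $s=\int_0^x2\xi\,y_\pm(\xi)^2\rmd\xi$. By the moment condition both branches cover the same range $0\le s\le s_1$. Differentiation shows that
\begin{equation}\label{eq:branch}
\frac{\rmd(y_\pm^2)}{\rmd s}=\frac{q_\pm}x=:z_\pm,\qquad
y_\pm^2(q_\pm^2-x^2+\epsilon)+s=\mbox{const},
\end{equation}
with the same constant on both branches. As functions of $s$, we have $y_+>y_-$ for small $s>0$ and $y_+=y_-$ at $s_1$. Take the first positive $s$ at which they agree, and let $x_\pm$ be the corresponding points. There (\ref{eq:branch}) gives
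\begin{equation}\label{eq:cross}
z_+\le z_-,\qquad x_+^2(z_+^2-1)=x_-^2(z_-^2-1).
\end{equation}

If $\epsilon\le-1$, the equation $(q_+-x)'=-(q_++x)(q_+-x)-1-\epsilon$ shows that $q_+>x$. So $y_+$ increases, and (\ref{eq:cross}) gives $1<z_+\le z_-$ and $x_-\le x_+$. Then $y_+(x_+)\ge y_+(x_-)>y_-(x_-)$, a contradiction.

If $\epsilon\ge1$, the equation $(q_-+x)'=-(q_--x)(q_-+x)+1-\epsilon$ shows that $q_-<-x$. So $y_-$ decreases, and (\ref{eq:cross}) gives $z_+\le z_-<-1$ and $x_+\le x_-$. Then $y_+(x_+)>y_-(x_+)\ge y_-(x_-)$, again a contradiction.

This proves the claim. By (\ref{eq:dGamma}), $b=0$ is the only stationary point of $\Gamma$, and it is the strict global minimum.

\subsection{Series expansion for $|\epsilon|<1$}
For the rest of section \ref{sec:sb} we take $|\epsilon|<1$, so that $y_0$ and $y_1$ are positive for $x>0$. The scaled interval is $[x_L,x_R]=[t-X,t+X]$, where $t=-\mu^{1/4}b$. Let
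\[
B(x_L,x_R)=y_0(x_L)y_1(x_R)-y_1(x_L)y_0(x_R).
\]
The solution with unit boundary values is $[B(x_L,x)+B(x,x_R)]/B(x_L,x_R)$. Regarding $B(x_L,x_R)$ as a function of $t$ and $X$, we obtain
\begin{equation}\label{eq:Gammaexplicit}
\Gamma=\mu^{1/4}\,\frac{\partial_XB-2}{B}.
\end{equation}
The function $B$ is entire and even in $t$, vanishes at $X=0$, and obeys $\partial_X\partial_tB=(x_R^2-x_L^2)B=4tXB$. With $\tau=t^2$ and $r=X^2$ this becomes $\partial_r\partial_\tau B=B$. Therefore
\begin{equation}\label{eq:Bn}
\fl B=\sum_{n\ge0}B_n(r)\frac{\tau^n}{n!},\qquad B_0=2y_0(X)y_1(X),\qquad B_{n+1}(r)=\int_0^rB_n(s)\,\rmd s ,
\end{equation}
and all $B_n$ are positive. A dot will denote $\rmd/\rmd r$. Equation (\ref{eq:Gammaexplicit}) becomes $\Gamma=2X\mu^{1/4}R(\tau)$, where
\begin{equation}\label{eq:R}
\fl R(\tau)=\frac{\sum_nC_n\tau^n/n!}{\sum_nB_n\tau^n/n!},\qquad C_0=\dot B_0-r^{-1/2},\qquad C_n=B_{n-1}\quad(n\ge1).
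\end{equation}
The shape of such a quotient can be read from the ratios $\rho_n=C_n/B_n$. This method goes back to \cite{biernacki}; see \cite{karp} for its extension to unimodal sequences. The property we have to establish is
\begin{equation}\label{eq:ratios}
\rho_n\le\rho_{n+1}\quad\Longrightarrow\quad\rho_{n+1}<\rho_{n+2}\qquad(n\ge0).
\end{equation}

We shall use Descartes' rule of signs in two forms \cite{polya}. The number of positive zeros of a nonzero real entire power series, counted with multiplicity, is at most the number of sign changes of its coefficients. The number of real zeros of a nonzero Laplace integral, inside its interval of convergence, is at most the number of sign changes of its density.

We first collect some identities. They concern functions of the half-length only, which we now write as $x=\sqrt r$. Let $Q=r-\epsilon$. Then
\begin{equation}\label{eq:B12}
B_1=2(Qy_0y_1-y_0'y_1'),\qquad 3B_2=2QB_1+B_0-2r\dot B_0 .
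\end{equation}
Both are checked by differentiation, the second with the help of $r\ddot B_0+\dot B_0/2=QB_0-B_1/2$. With the Wronskian we obtain
\begin{equation}\label{eq:beta}
\fl\beta:=\frac{B_1}{B_0}=Q-\kappa\eta,\qquad w:=x(\eta-\kappa)=\frac{2x}{B_0},\qquad\rho_0=\frac\kappa x,\qquad\rho_1=\frac1\beta .
\end{equation}

Let $\tilde B_0(\zeta)$ be the Laplace transform of $B_0(r)$, which converges for $\zeta>1$. The second identity in (\ref{eq:B12}) transforms into
\[
\frac{\rmd}{\rmd\zeta}\ln\tilde B_0=\frac{1+2\epsilon\zeta-3\zeta^2}{2\zeta(\zeta^2-1)} .
\]
Since $B_0\sim2\sqrt r$ for small $r$, it follows that
\begin{equation}\label{eq:laplace}
\tilde B_0=\sqrt\pi\,\zeta^{-1/2}(\zeta-1)^{\alpha-1}(\zeta+1)^{-\alpha},\qquad\alpha=\frac{1+\epsilon}2\in(0,1).
\end{equation}
All three singularities are integrable. Folding the inversion contour on to the cut gives
\[
B_0(r)=\frac1\pi\int_{-\infty}^1|\tilde B_0(\zeta)|\sin\theta(\zeta)\,\rme^{\zeta r}\rmd\zeta .
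\]
Here $\theta$ equals $3\pi/2$, $\pi(3/2-\alpha)$ and $\pi(1-\alpha)$ on $(-\infty,-1)$, $(-1,0)$ and $(0,1)$ respectively. The density changes sign exactly once. For real $\rho$, the function
\begin{equation}\label{eq:f}
f_\rho=\dot B_0-\rho B_0
\end{equation}
has the additional factor $\zeta-\rho$ in its density. Hence \emph{$f_\rho$ has at most two zeros for $r>0$, and $f_1$ has at most one}. Each $f_\rho$ is positive for small $r$.

We also need $G=B_0-C_0$. Its transform is $\sqrt{\pi/\zeta}\,[1-(1-2/(\zeta+1))^\alpha]$, so the binomial series gives
\begin{equation}\label{eq:G}
G(r)=\int_0^r\frac{k(s)}{\sqrt{r-s}}\,\rmd s,\qquad k(r)=\rme^{-r}\sum_{n\ge0}k_n\frac{r^n}{n!},
\end{equation}
with $k_0=2\alpha$ and $k_{n+1}/k_n=2(n+1-\alpha)/(n+2)$. Thus $G$ is positive and grows exponentially. In particular,
\begin{equation}\label{eq:Gfacts}
\kappa<x,\qquad B_1-B_0=\int_0^rG(s)\,\rmd s-2x\to\infty\quad(r\to\infty).
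\end{equation}

\subsection{The threshold}
Put $\sigma=\kappa\beta-x$, so that (\ref{eq:threshold}) reads $\sigma=0$. From $\kappa'=\beta+\kappa(\eta-\kappa)$ and $\beta'=2x-\beta(\kappa+\eta)$ we find
\[
(y_0^2\sigma)'=y_0^2(\beta^2-1).
\]
The function $B_0-B_1=\int_0^rf_1(s)\,\rmd s$ first increases and then decreases to $-\infty$. So $\beta-1$ changes sign once, from negative to positive. The function $y_0^2\sigma$ therefore starts at zero, decreases and then increases. It tends to infinity, because $y_0^2(\beta-1)=(B_1-B_0)y_0/(2y_1)$ and $y_1/y_0=\int_0^xy_0^{-2}\rmd\xi$ is bounded. This shows that $x_c$ exists and is unique, and that
\begin{equation}\label{eq:first}
\rho_0\le\rho_1\quad\Longleftrightarrow\quad x\le x_c .
\end{equation}

Next we show that $T=B_2-B_1^2/B_0$ is negative at $x_c$. This is the inequality which prevents the mean angle from jumping at the threshold. By (\ref{eq:B12}) and (\ref{eq:beta}),
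\[
3T/B_0=1-\beta^2+2\kappa\eta\beta-x(\kappa+\eta).
\]
At $x_c$ we have $\kappa=x/\beta$, so $\beta>1$ by (\ref{eq:Gfacts}), and the assertion becomes
\begin{equation}\label{eq:key}
w<\beta^2-1\qquad\mbox{at }x=x_c .
\end{equation}

\emph{The case $\epsilon\le0$.} Here $\alpha\le1/2$. Let $K(r)=\int_0^rk(s)\,\rmd s$ and write $\rme^rK=\sum_nJ_nk_nr^n/n!$. Then $J_0=0$ and
\[
J_{n+1}=(J_n+1)\frac{k_n}{k_{n+1}}\le(J_n+1)\frac{n+2}{2n+1}.
\]
So $J_1,\dots,J_5$ are at most $2$, $3$, $16/5$, $3$, $8/3$, and all later $J_n$ are at most $3$. Since $k_1\ge k_3/2$ and $k_5\ge k_3$,
\[
\fl\rme^r(3k-K)\ge k_1r-\frac{k_3r^3}{30}+\frac{k_5r^5}{360}\ge k_3r\Bigl(\frac12-\frac{r^2}{30}+\frac{r^4}{360}\Bigr)>0 .
\]
Convolution with $r^{-1/2}$ yields $\int_0^rG\,\rmd s<3G$. After division by $B_0$ this reads $\beta-1+w<3(1-\kappa/x)$. At $x_c$ it gives $w<(\beta-1)(3/\beta-1)<\beta^2-1$.

\emph{The case $\epsilon>0$.} We first show that
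\begin{equation}\label{eq:eta}
\eta'(x)>1\qquad\mbox{for }x\ge2 .
\end{equation}
The number $\eta(2)$ is the minimum of $\int_0^2[v'^2+(x^2-\epsilon)v^2]\rmd x$ subject to $v(0)=0$ and $v(2)=1$. It is positive, because $\int_0^1v'^2\rmd x\ge\int_0^1v^2\rmd x$. The trial function $v=x/4+x^5/64$ has
\[
\int_0^2v'^2\rmd x=\frac{13}{18},\qquad\int_0^2x^2v^2\rmd x=\frac{584}{585},\qquad\int_0^2v^2\rmd x=\frac{82}{231}.
\]
Hence $0<\eta(2)<31/18-\epsilon/3<\sqrt{3-\epsilon}$. The last inequality holds at $\epsilon=0$ and $\epsilon=1$, and so in between by concavity. It follows that $\eta'(2)=4-\epsilon-\eta(2)^2>1$. At a first later point with $\eta'=1$ we would have $\eta^2=x^2-\epsilon-1<x^2$ and $\eta''=2(x-\eta)>0$, which is impossible. This proves (\ref{eq:eta}).

Now suppose that $w\ge\beta^2-1$ at $x_c$. The identity $Q=\beta+\kappa\eta$ gives
\[
r(1-\beta^{-2})=\epsilon+\beta+w/\beta>2\beta-1/\beta .
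\]
Thus $r>\beta(2\beta^2-1)/(\beta^2-1)>4$, where the last step follows from
\[
\beta(2\beta^2-1)-4(\beta^2-1)=2(\beta+1)(\beta-3/2)^2+(\beta-1)/2>0 .
\]
On the other hand,
\[
\eta'=\beta-\eta(\eta-\kappa)<\beta-\kappa(\eta-\kappa)=\beta-w/\beta\le1/\beta<1 .
\]
This contradicts (\ref{eq:eta}) and completes the proof of (\ref{eq:key}).

\subsection{The coefficient ratios}
We can now prove (\ref{eq:ratios}). For $n\ge1$, equations (\ref{eq:Bn}) and (\ref{eq:f}) give
\[
d_n:=C_n-\rho B_n=\frac1{(n-1)!}\int_0^r\xi^{n-1}f_\rho(r-\xi)\,\rmd\xi .
\]
Let $\xi_1,\xi_2$ be the points of $(0,r)$ at which $f_\rho(r-\xi)$ changes sign, with any missing point replaced by $0$. Then $(\xi-\xi_1)(\xi-\xi_2)f_\rho(r-\xi)\ge0$, and so
\[
(n+1)!\,d_{n+2}-(\xi_1+\xi_2)\,n!\,d_{n+1}+\xi_1\xi_2\,(n-1)!\,d_n>0 .
\]
Choose $\rho=\rho_{n+1}$, so that $d_{n+1}=0$. Then $d_n\le0$ forces $d_{n+2}>0$. This is (\ref{eq:ratios}) for $n\ge1$.

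For $n=0$ we must show, by (\ref{eq:first}), that $T<0$ for all $0<x\le x_c$. Consider any point with $T\ge0$ and take $\rho=\rho_1$ there. Then $d_1=0$ and $d_2\le0$. If $f_\rho$ changed sign at most once in $(0,r)$, the same argument with one linear factor would give $d_2-\xi_1d_1>0$. So it changes sign twice, has no further zero, and satisfies $f_\rho(r)>0$. Consequently $\dot T=\beta^2f_\rho(r)>0$ at every point where $T\ge0$. Once $T$ is nonnegative it therefore stays so. Since $T<0$ at $x_c$, it is negative for all smaller $x>0$, and (\ref{eq:ratios}) is proved.

\subsection{The optimal centre}\label{sec:centre}
From (\ref{eq:R}) we have $R'(0)=\beta(\rho_1-\rho_0)$, so that
\begin{equation}\label{eq:stable}
\Gamma''(0)\ge0\quad\Longleftrightarrow\quad X\le x_c(\epsilon).
\end{equation}

If $X\le x_c$, then $\rho_0\le\rho_1<\rho_2<\cdots$ by (\ref{eq:ratios}). The numerator of $R'(\tau)$ is
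\[
\sum_{n>j}(n-j)(\rho_n-\rho_j)\frac{B_nB_j}{n!\,j!}\,\tau^{n+j-1},
\]
which is positive for $\tau>0$. Hence $b=0$ is the only stationary point of $\Gamma$ and is its strict global minimum.

If $X>x_c$, then $R'(0)<0$ and $R\to\infty$, so $R$ attains its minimum at a positive $\tau$. By (\ref{eq:ratios}) the sequence $C_n-\rho B_n$ changes sign at most twice for each $\rho$. The equation $R(\tau)=\rho$ thus has at most two positive roots, counted with multiplicity. Any stationary point $\tau_1>0$ is a multiple root of $R(\tau)=R(\tau_1)$, so it is exactly a double root and is the only positive root. As $R\to\infty$, we have $R(\tau)>R(\tau_1)$ for all other $\tau>0$. There can be only one such point. The stationary points of $\Gamma$ are therefore a local maximum at $0$ and two global minima $\pm a$.

For all $\mu>0$, then, $\Gamma_*$ is the global minimum of $\Gamma$, and it is attained only at $b=\pm a$.

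\section{Optimal states}\label{sec:opt}

\subsection{Equality in the linear relations}
To prove (i), let $u=\sqrt P$ for an arbitrary state. If $\mu>0$, we apply (\ref{eq:stam}) and (\ref{eq:ground}) with $b=\langle\phi\rangle$ and find
\[
(\Delta m)^2+\mu V-E\ge\Gamma(b)\,p\ge\Gamma_*\,p .
\]
If $\mu\le0$, we use $\mu V\ge\mu\langle\phi^2\rangle$ and apply (\ref{eq:ground}) with $b=0$. In both cases equality requires $u\propto u_b$, hence $p>0$ and $b=\pm a$. It also requires equality in (\ref{eq:stam}). Conversely, $\psi_{\mu,E}$ has mean angle $a$, by (\ref{eq:dGamma}) or by parity, and so it attains equality.

\subsection{Completeness of the family}
Because the variance is not linear in the state, it is not automatic that linear relations describe the whole boundary of the attainable region. We now show that they do.

Fix $V$ and $p>0$, and let $u\ge0$ be a minimizer in (\ref{eq:F}) with mean angle $b$. Consider variations that vanish at $\pm\pi$. The gradients of the norm and variance constraints are proportional to $u$ and $(\phi^2-2b\phi)u$, which are independent. There are therefore Lagrange multipliers $\mu$ and $E$ such that
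\begin{equation}\label{eq:EL}
-u''+\mu(\phi-b)^2u=Eu .
\end{equation}
An interior zero of $u$ would be a double zero, so $u>0$. The identity (\ref{eq:ground}) holds with $u/\sqrt p$ in place of $u_b$. If $b=0$, the existence of this positive solution also implies $E<E_D(\mu)$. We distinguish three cases.

If $\mu\le0$, we insert $v(\phi)=u(-\phi)$ in (\ref{eq:ground}). This increases $\langle(\phi-b)^2\rangle$ by $4b^2$, and we obtain $4\mu b^2=\int u^2[(v/u)']^2\rmd\phi$. Both sides must vanish. Hence $u$ is even and $u=\psi_{\mu,E}$.

If $\mu>0$ and $|\epsilon|\ge1$, section \ref{sec:outer} gives $b=0$, and again $u=\psi_{\mu,E}$.

If $\mu>0$ and $|\epsilon|<1$, then $(\mu,E)\in\Omega$ and $b$ is a stationary point of $\Gamma$. By section \ref{sec:centre} we have only to exclude $b=0$ with $X>x_c$. Suppose that $b=0$ and let $h=\sqrt p\,\partial_bu_b|_{b=0}$. This function is odd, vanishes at $\pm\pi$ and solves $-h''+(\mu\phi^2-E)h=2\mu\phi u$. With $S=2\int\phi uh\,\rmd\phi$ we have
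\[
\int[h'^2+(\mu\phi^2-E)h^2]\rmd\phi=\mu S>0,\qquad p\,\Gamma''(0)=2\mu(1-S).
\]
By parity $h$ is tangent to both constraints. The second variation of the Lagrangian in this direction must therefore be nonnegative. Including the contribution of $-\mu\langle\phi\rangle^2$, it equals $2(\mu S-\mu S^2)$. So $S\le1$, and (\ref{eq:stable}) gives $X\le x_c$.

Every nonnegative minimizer is thus of the form $\psi_{\mu,E}(\pm\phi)$, and the map in (ii) is onto. If two parameter pairs give the same $(V,p)$, both states are minimizers, and (i) shows that they agree up to reflection. The function $\psi''/\psi$ and the mean angle then determine $\mu$ and $E$. This proves (ii) and the formula (\ref{eq:sharp}).

\subsection{Convexity}
By (\ref{eq:sharp}), $F$ is a maximum of affine functions. Each of these touches $F$ at one point only, so $F$ is strictly convex.

Let $(-\mu',\Gamma')$ be the slope of any supporting plane at $(V,p)$. The optimal state $\psi_{\mu,E}$ then minimizes $(\Delta m)^2+\mu'(\Delta\phi)^2-\Gamma'P(\pi)$ among nearby states. Its Euler--Lagrange equation gives $\mu'=\mu$, and the natural boundary condition gives $\Gamma'=\Gamma_*$. The supporting plane is unique at every point, so the convex function $F$ is continuously differentiable, with
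\begin{equation}\label{eq:gradient}
\frac{\partial F}{\partial V}=-\mu,\qquad\frac{\partial F}{\partial p}=\Gamma_*,\qquad E=F+\mu V-\Gamma_*p .
\end{equation}
This completes (iii).

\subsection{Intelligent and CMUP states}
The intelligent states (\ref{eq:intelligent}) form the parabola $\mu=\lambda^2$, $E=\lambda$, on which $\Gamma_*=-2\pi\lambda$. Their edge density is given by $1/p=\int\exp[\lambda(\pi^2-\phi^2)]\rmd\phi$. It takes each positive value once, so $V_I(p)$ is well defined and continuous.

Restricting the maximum in (\ref{eq:sharp}) to this parabola gives $(1-2\pi p)^2/(4V)$, which is (\ref{eq:bp}). The unrestricted maximum is attained at a unique point, so it is strictly larger unless $V=V_I(p)$.

By (\ref{eq:gradient}), $\mu-E^2$ is a continuous function of $(V,p)$. It vanishes only on the curve $V=V_I(p)$ and has a constant sign on each side. By (\ref{eq:blowup}) there are points with $V>V_I(p)$ and $\mu<0$, so the sign on that side is negative. Since $\Omega$ contains points with $\mu>E^2$, the sign on the other side is positive. This proves (iv).

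The CMUP states of \cite{pegg05,goette06} have no cusp and form the curve $\Gamma_*=\partial F/\partial p=0$. At a stationary point of $R$, equation (\ref{eq:R}) gives $R=B/\partial_\tau B>0$. Hence $\Gamma_*>0$ throughout $\Omega_{\rm br}$, and neither of the previously studied families enters this region.

\subsection{Vanishing edge density}\label{sec:pzero}
For $p=0$, the choices of centre used for (i) give $(\Delta m)^2+\mu V\ge E_D(\mu)$. A nonnegative minimizer solves (\ref{eq:EL}) with zero boundary values and is the ground state of that problem.

Its mean angle $b$ is zero. For $\mu\le0$ this follows by comparison with the mirror image, as above. For $\mu>0$ suppose that $b>0$. The function $u(b+\xi)-u(b-\xi)$ solves the same equation as $u(b+\xi)$, vanishes at $\xi=0$ and is negative at $\xi=\pi-b$. By Sturm's separation theorem it has no zero in between. This gives $\langle\phi-b\rangle<0$, a contradiction. Therefore
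\[
F(V,0)=\max_\mu\,[E_D(\mu)-\mu V].
\]
This face of the region is a fixed-variance problem of the type considered in \cite{uhrmann,bercher}.

\section{Limiting behaviour}\label{sec:lim}
We now compare the smallest uncertainty product, $\sqrt{VF(V,p)}$, with the bound $|\pi p-1/2|$ of (\ref{eq:bp}). Let $u$ be a real wavefunction with mean angle $a$. For $\lambda>0$ put $A=\rmd/\rmd\phi-\lambda(\phi-a)$. Integration by parts gives
\begin{equation}\label{eq:Au}
\|Au\|^2=(\Delta m)^2+\lambda^2V-\lambda(2\pi p-1).
\end{equation}
For a function $v$ that vanishes at $\pm\pi$ it gives
\begin{equation}\label{eq:Av}
\|Av\|^2=\|v'+\lambda(\phi-a)v\|^2+2\lambda\|v\|^2\ge2\lambda\|v\|^2 .
\end{equation}

\subsection{Small angle uncertainty}
For each $p>0$ we shall show that
\begin{equation}\label{eq:small}
\fl\sqrt{VF(V,p)}<\pi p+\frac12\quad\mbox{for }V<V_I(p),\qquad\lim_{V\to0}\sqrt{VF(V,p)}=\pi p+\frac12 .
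\end{equation}
For narrow distributions the edge density thus adds to the linear bound $1/2$, whereas in (\ref{eq:bp}) it is subtracted.

If $V<V_I(p)$, then $|E|<\sqrt\mu$ by (iv). Also $\Gamma_*\le\Gamma(0)=2\mu^{1/4}\kappa(X)<2\pi\sqrt\mu$ by (\ref{eq:Gfacts}). Hence
\[
F<\sqrt\mu\,(1+2\pi p)-\mu V\le(\pi p+1/2)^2/V .
\]

For the limit, let $u$ be the optimal state and take $\lambda=\Delta m/\Delta\phi$. This tends to infinity by (\ref{eq:blowup}). Define
\[
\fl h_\pm=\sqrt p\,\exp\Bigl\{\frac\lambda2\bigl[(\phi-a)^2-(\pi\mp a)^2\bigr]\Bigr\}\max\bigl\{0,\,1-\sqrt\lambda\,(\pi\mp\phi)\bigr\}.
\]
On the support of $h_\pm$ the exponent is at most $1/2$. Therefore $\|h_\pm\|^2\le\rme p\lambda^{-1/2}$ and $\|Ah_\pm\|^2\le\rme p\lambda^{1/2}$. Applying (\ref{eq:Av}) to $v=u-h_+-h_-$ gives $\|Au\|^2/\lambda\ge2-\mathrm{o}(1)$. By (\ref{eq:Au}) the left hand side equals $2\Delta m\Delta\phi-2\pi p+1$, and (\ref{eq:small}) follows.

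\subsection{Large edge density}
Now fix $V\in(0,\pi^2)$, put $a_*=\sqrt{\pi^2-V}$ and let $p\to\infty$. We shall show that the optimal states satisfy $|\langle\phi\rangle|\to a_*$ and
\begin{equation}\label{eq:large}
\Delta m\Delta\phi=\pi p-\frac12+\exp\Bigl[-\pi p\,\frac{\pi-a_*}{\pi+a_*}+\mathrm{o}(p)\Bigr].
\end{equation}
In contrast, all states with the same $V$ and $p$ and with $\langle\phi\rangle=0$ obey
\begin{equation}\label{eq:gap}
\Delta m\Delta\phi\ge\pi p-\frac12+\Bigl(1-\frac V{\pi^2}\Bigr)-\mathrm{o}(1).
\end{equation}

By (\ref{eq:stam}) it is enough to consider real wavefunctions. Choose $\lambda=(\pi p-1/2)/V$. Then (\ref{eq:Au}) becomes $D:=\|Au\|^2=(\Delta m)^2-\lambda^2V$, and
\begin{equation}\label{eq:excess}
\Delta m\Delta\phi-(\pi p-1/2)=\sqrt{\lambda^2V^2+DV}-\lambda V .
\end{equation}
Let $\chi=\min\{1,\lambda^{1/4}(\pi-|\phi|)\}$. We have $1-\phi^2/\pi^2\le\chi^2+2\lambda^{-1/4}/\pi$ and $\|A(\chi u)\|\le\sqrt D+\lambda^{1/4}$. Applying (\ref{eq:Av}) to $\chi u$ gives
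\begin{equation}\label{eq:mass}
\frac{a_*^2-a^2}{\pi^2}=\Bigl\langle1-\frac{\phi^2}{\pi^2}\Bigr\rangle\le\frac{(\sqrt D+\lambda^{1/4})^2}{2\lambda}+\frac2{\pi\lambda^{1/4}} .
\end{equation}
For $a=0$ this says that $D/(2\lambda)\ge1-V/\pi^2-\mathrm{o}(1)$. With (\ref{eq:excess}) we obtain (\ref{eq:gap}).

For an upper bound on the optimal $D$ we use trial functions $v=g(\phi)\exp[\nu(\phi-b)^2/2]$ with $0<b<\pi$. We take $g=\exp[-\nu(\pi+b)^2/2]$ for $\phi\le b-\nu^{-1/2}$ and $g=\exp[-\nu(\pi-b)^2/2]$ for $\phi\ge b$, with linear interpolation in between. Then $v(\pm\pi)=1$ and
\begin{equation}\label{eq:trial}
\|v'-\nu(\phi-b)v\|^2\le\rme\sqrt\nu\,\exp[-\nu(\pi-b)^2].
\end{equation}
As $\nu\to\infty$, $v^2$ concentrates at $\pm\pi$ with weights $(1+\mathrm{o}(1))/[2\nu(\pi\mp b)]$. Put $\nu=cp$ and normalise $v$. The continuous map $(c,b)\mapsto(P(\pi)/p,(\Delta\phi)^2)$ then converges locally uniformly to
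\[
(c,b)\mapsto\bigl(c(\pi^2-b^2)/\pi,\ \pi^2-b^2\bigr).
\]
The limit sends $(\pi/V,a_*)$ to $(1,V)$ and has a nonzero Jacobian there. By the stability of the Brouwer degree, for large $p$ we can meet both constraints exactly, with $(c,b)\to(\pi/V,a_*)$. For this normalised state the left hand side of (\ref{eq:trial}) is at least
\[
(\Delta m)^2+\nu^2V-2\nu\lambda V\ge(\Delta m)^2-\lambda^2V .
\]
Normalisation multiplies the right hand side by $p$. The optimal state therefore has
\[
D\le\exp[-\pi p(\pi-a_*)^2/V+\mathrm{o}(p)] .
\]
The left hand side of (\ref{eq:mass}) is nonnegative, so we conclude that $|a|\to a_*$.

For the matching lower bound take $a>0$ and write the optimal state as $u=g\exp[\lambda(\phi-a)^2/2]$. Then $Au=g'\exp[\lambda(\phi-a)^2/2]$. The Cauchy--Schwarz inequality for $\int g'\rmd\phi$ gives
\[
D\ge p\sqrt{\frac\lambda\pi}\,\Bigl[\rme^{-\lambda(\pi-a)^2/2}-\rme^{-\lambda(\pi+a)^2/2}\Bigr]^2 .
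\]
Since $a\to a_*$, the two bounds have the same exponential rate. Inserting them in (\ref{eq:excess}) and using $V=(\pi-a_*)(\pi+a_*)$ proves (\ref{eq:large}).

\section{Conclusion}
We have determined all values which $\Delta m$, $\Delta\phi$ and $P(\pi)$ can take together. The sharp relation (\ref{eq:sharp}) agrees with (\ref{eq:bp}) on the curve of intelligent states and is strictly stronger elsewhere. Its optimal states form a two-parameter family that contains the intelligent and CMUP states, and they are asymmetric exactly in the region (\ref{eq:broken}).

The large-uncertainty intelligent states of \cite{goette05} reach large products only as $\Delta\phi\to\pi$. The asymmetric optimal states reach them at every angle uncertainty, with an excess over the bound (\ref{eq:bp}) that decays at the exact rate given in (\ref{eq:large}). The restriction to zero mean angle, which is harmless for the two earlier families, costs at least $1-(\Delta\phi)^2/\pi^2$ in the product in this limit.

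\section*{References}
\begin{thebibliography}{99}
\bibitem{judge} Judge D 1963 \textit{Phys. Lett.} \textbf{5} 189
\bibitem{barnettpegg} Barnett S M and Pegg D T 1990 \textit{Phys. Rev. A} \textbf{41} 3427
\bibitem{frankearnold} Franke-Arnold S, Barnett S M, Yao E, Leach J, Courtial J and Padgett M 2004 \textit{New J. Phys.} \textbf{6} 103
\bibitem{goette05} G\"otte J B, Zambrini R, Franke-Arnold S and Barnett S M 2005 \textit{J. Opt. B} \textbf{7} S563
\bibitem{galindo} Galindo A and Pascual P 1990 \textit{Quantum Mechanics} vol 1 (Berlin: Springer)
\bibitem{pegg05} Pegg D T, Barnett S M, Zambrini R, Franke-Arnold S and Padgett M 2005 \textit{New J. Phys.} \textbf{7} 62
\bibitem{goette06} G\"otte J B, Radmore P M, Zambrini R and Barnett S M 2006 \textit{J. Phys. B} \textbf{39} 2791
\bibitem{bouten} Bouten M, Maene N and Van Leuven P 1965 \textit{Nuovo Cimento} \textbf{37} 1119
\bibitem{hradil} Hradil Z, \v{R}eh\'a\v{c}ek J, Bouchal Z, \v{C}elechovsk\'y R and S\'anchez-Soto L L 2006 \textit{Phys. Rev. Lett.} \textbf{97} 243601
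\bibitem{busch} Busch P, Kiukas J and Werner R F 2018 \textit{J. Math. Phys.} \textbf{59} 042102
\bibitem{uhrmann} Uhrmann-Klingen E 1995 \textit{Sankhy\=a A} \textbf{57} 360
\bibitem{bercher} Bercher J-F and Vignat C 2009 \textit{Inf. Sci.} \textbf{179} 3832
\bibitem{stam} Stam A J 1959 \textit{Inf. Control} \textbf{2} 101
\bibitem{biernacki} Biernacki M and Krzy\.z J 1955 \textit{Ann. Univ. Mariae Curie-Sk{\l}odowska A} \textbf{9} 135
\bibitem{karp} Karp D, Vishnyakova A and Zhang Y 2024 Unimodality preservation by ratios of functional series and integral transforms, arXiv:2408.01755
\bibitem{polya} P\'olya G and Szeg\H{o} G 1976 \textit{Problems and Theorems in Analysis} vol 2 (Berlin: Springer) part V, chapter 1
\end{thebibliography}

\end{document}
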